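\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Fuk}{\mathsf{Fuk}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\UU}{\mathbb U}
\newcommand{\kA}{\mathcal A}
\newcommand{\kH}{\mathcal H}
\newcommand{\kJ}{\mathcal J}
\newcommand{\kK}{\mathcal K}
\newcommand{\kL}{\mathcal L}
\newcommand{\kW}{\mathcal W}
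\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\tX}{\widetilde X}
\newcommand{\lar}{\longrightarrow}

\title{Derived equivalences of non-commutative nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify non-commutative nodal projective curves of any genus, tame or wild, up to derived equivalence, and describe all equivalences between their derived categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
We work over an algebraically closed field $\kk$ of characteristic different from two. Take a smooth projective curve $C$ and two points $p,q\in C$ such that each component of $C$ contains one of them. For $c=1,2$, let $\XX_c$ be obtained by joining $p$ and $q$ in a stacky node, locally the quotient of $uv=0$ by the group $\mu_5$ acting with weights $(1,c)$. These are examples of the \emph{non-commutative nodal curves} of Burban and Drozd \cite{BD}.

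For rational $C$ these curves are tame, and their derived categories can be compared by tilting and mirror symmetry \cite{BD,LP1,LP2}. Suppose instead that all components of $C$ have genus at least two. Then $\XX_c$ is wild and its canonical class is ample. The theorem of Bondal and Orlov \cite{BO} suggests that its derived category should determine it. This leads to the following

\smallskip\noindent
\textbf{Question}. Which non-commutative nodal curves are derived equivalent, and where do the equivalences come from?

\smallskip\noindent
The curves $\XX_c$ show that reconstruction fails, and also that the question cannot be decided by comparing the singular points.

\smallskip\noindent
\textbf{Proposition} (see Example \ref{Ex:five}). If $p$ and $q$ lie on different components of $C$, then $\XX_1$ and $\XX_2$ are derived equivalent. If $C$ is connected, they are not.

\smallskip\noindent
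Our aim is to answer the question for all non-commutative nodal projective curves $\XX$. We leave out hereditary connected components, which are the classical weighted projective curves. Remove the singular points from $\XX$. What remains is a union of affine orbifold curves, which we call \emph{flat} or \emph{rigid} according to whether the orbifold Euler characteristic is zero or not. The \emph{model} of $\XX$ consists of three pieces of data.
\begin{itemize}
\item The union $\UU$ of the rigid components, with its algebraic structure.
\item A topological orbifold surface $\Sigma$ with stops and a line field, built from the flat components and the singular points.
\item For each puncture $p$ of $\UU$, a graded boundary arc $b_p$ of $\Sigma$, which records how the two parts are attached.
\end{itemize}
An isomorphism of models is an isomorphism of the rigid parts together with a compatible graded diffeomorphism of the surfaces; see Definition \ref{D:model}. Each such isomorphism gives rise to derived equivalences, which we call \emph{geometric}.

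\smallskip\noindent
\textbf{Theorem} (see Theorem \ref{T:main}). Let $\XX$ and $\XX'$ be non-commutative nodal projective curves without hereditary connected components.
\begin{itemize}
\item The categories $D^b\bigl(\Coh(\XX)\bigr)$ and $D^b\bigl(\Coh(\XX')\bigr)$ are equivalent if and only if the models of $\XX$ and $\XX'$ are isomorphic.
\item Every dg equivalence between them is the composition of an autoequivalence preserving $\Coh(\XX)$ and a geometric equivalence.
\end{itemize}

\smallskip\noindent
Thus the derived category remembers the algebraic geometry of one part of the curve and only the topology of the mirror of the other part. It follows that $\XX$ has finitely many nodal Fourier--Mukai partners. The theorem also classifies, up to derived equivalence, all finite dimensional algebras attached in \cite{BD} to rational nodal curves, including the wild ones. Finally, it gives generators of the autoequivalence group of any commutative nodal curve.

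\smallskip\noindent
The closest earlier results concern tame curves. Burban and Drozd \cite{BD} and Lekili and Polishchuk \cite{LP1,LP2} related tame curves of gentle type to the Fukaya categories of surfaces from \cite{HKK}. That such a Fukaya category determines its graded surface was proved, in increasing generality, in \cite{APS,O1,JSW,O2}. Opper \cite{O2} also computed autoequivalence groups, in particular for Auslander curves of tame gentle type. In the presence of orbifold points, Amiot and Br\"ustle \cite{AB} treated equivalences compatible with a group action. Our contribution is the general case, with components of any genus and any number of singular points. Here the derived category is in general neither a Fukaya category of a surface nor generated by a tilting object.

\smallskip\noindent
The proof has three steps. In Section \ref{S:Serre}, the growth of the Serre functor separates the rigid part from the rest. In Section \ref{S:cut}, we cut an arbitrary equivalence along the punctures of $\UU$ and glue in affine lines, obtaining an equivalence of tame curves. In Sections \ref{S:surfaces} and \ref{S:model}, we show that the latter comes from a diffeomorphism.

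Several ingredients have precedents. Proposition \ref{P:dual} is a global counterpart of Gnedin's factorization of the Nakayama functor of a gentle order \cite{Gn}. Completion along a subcategory is an idea of Efimov \cite{Ef}. Proposition \ref{P:pushout} is a non-commutative form of gluing along closed subschemes \cite{GR}. Recovering a diffeomorphism from the action on arcs, by singling out the morphisms that come from interior crossings, follows the strategy of \cite{APS,O1}. We give a proof that allows orbifold points.

\section{The Serre functor of a non-commutative nodal curve}\label{S:Serre}

\subsection{Notation}
All categories are $\kk$-linear and carry their natural dg enhancements. Equivalences are dg quasi-equivalences. Pull-backs and push-outs are homotopy ones, taken among idempotent complete pretriangulated dg categories. The bounded derived category of an abelian category has a unique enhancement \cite{CNS}, so these conventions do not affect which curves are derived equivalent. We write $D^b(\XX)=D^b\bigl(\Coh(\XX)\bigr)$, $\Hom^n(E,E')=\Hom(E,E'[n])$ and $\Hom^*=\bigoplus_n\Hom^n$.

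Let $\tX$ be a smooth projective curve and $\kH$ a sheaf of hereditary orders with center $\mathcal O_{\tX}$. For $x\in\tX$, let $S_\omega$, $\omega\in\Pi_x$, be the simple $\kH$-modules at $x$, and put $l(x)=|\Pi_x|$. Let $Q_\omega$ be the projective cover of $S_\omega$ over the completed stalk. The rule $\rad Q_\omega\cong Q_{\sigma\omega}$ defines a cyclic permutation $\sigma$ of $\Pi_x$.

Let $\approx$ be a symmetric relation on $\bigcup_x\Pi_x$ which involves finitely many elements and relates each of them to exactly one element. These elements are called \emph{special}. Such an $\omega$ is \emph{reflexive} if $\omega\approx\omega$ and \emph{tied} otherwise. Let $D\subset\tX$ be the set of points carrying special elements, and put $\Omega=\bigcup_{x\in D}\Pi_x$. The non-special elements of $\Omega$ will be called \emph{free}.

Let $\nu\colon\tX\to X$ identify transversally the points carrying elements tied to each other. We view $\kH$ as a sheaf on $X$. Let $\kJ\subset\kH$ be the annihilator of $\bigoplus_{\omega\in\Omega}S_\omega$, so that
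$\bar H=\kH/\kJ=\prod_{\omega\in\Omega}\End_\kk(S_\omega)$.
Define $\bar A\subset\bar H$ as the product of the following algebras:
\begin{itemize}
\item the whole factor, for each free element;
\item the diagonal in two factors of equal size, for each tied pair;
\item the block diagonal matrices with two blocks, for each reflexive element.
\end{itemize}
Let $\kA\subset\kH$ be the preimage of $\bar A$. Then $\XX=(X,\kA)$ is a non-commutative nodal projective curve. Up to Morita equivalence every such curve arises in this way, and its Morita class depends only on $(\tX,l,\approx)$; see \cite[Sections 3 and 4]{BD}. We denote restriction from $\kH$ to $\kA$ by $\nu_*$, and omit it for the modules $S_\omega$.

\emph{We always assume that $D$ meets every component of $\tX$}, that is, no connected component of $\XX$ is hereditary.

\begin{definition}
For a component $Y\subset\tX$ of genus $g$, put
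$$
\chi(Y)=2-2g-|Y\cap D|-\sum_{y\in Y\setminus D}\Bigl(1-\frac1{l(y)}\Bigr).
$$
We call $Y$ \emph{flat} if $\chi(Y)=0$ and \emph{rigid} otherwise. Let $C$ be the union of the rigid components. Put $P=C\cap D$, $U=C\setminus P$, $\UU=(U,\kA|_U)$ and $Z=X\setminus U$.
\end{definition}

\noindent
The curve $U$ is affine and $\kA|_U$ is hereditary. A flat component is a projective line of one of two types. In \emph{type I} it has two points in $D$. In \emph{type II} it has one point in $D$ and two further points with $l=2$. In both cases $l=1$ at all remaining points.

\subsection{Local resolutions}
Let $\iota$ be the involution of $\Omega$ which exchanges the elements of each tied pair and fixes all others. Put $\varrho=\sigma\iota$.

\begin{lemma}\label{L:local}
View $Q_\omega$, $\omega\in\Omega$, as a module over the completed stalk of $\kA$.
\begin{itemize}
\item If $\omega$ is free, then $Q_\omega$ is projective, with radical $Q_{\varrho\omega}$.
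\item If $\omega$ is special, then the projective cover of $Q_\omega$ has kernel $Q_{\varrho\omega}$, and its top contains no $S_\xi$ with $\xi$ free.
\end{itemize}
\end{lemma}

\begin{proof}
The completed stalks of $\kA$ and $\kH$ have the same radical, which gives the first claim. If $\omega$ is tied to $\omega'$, the projective cover is the fibre product of $Q_\omega$ and $Q_{\omega'}$ over their common top. Its projection to $Q_\omega$ has kernel $\rad Q_{\omega'}$. If $\omega$ is reflexive, then $S_\omega=S_+\oplus S_-$ over $\kA$. The preimages of $S_\pm$ in $Q_\omega$ are projective, with sum $Q_\omega$ and intersection $\rad Q_\omega$.
\end{proof}

\noindent
Every cycle of $\varrho$ contains a special element, since otherwise it would be a whole set $\Pi_x$ with $x\notin D$. If a cycle has no free element, the corresponding stalk has infinite global dimension, so some simple sheaf is not perfect.

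For free $\omega$, let $\omega^+=\varrho^{d(\omega)+1}\omega$ be the next free element in its cycle. By Lemma \ref{L:local}, the sheaf $S_\omega$ is perfect and
\begin{equation}\label{E:ext}
\bigoplus_{\xi\ \mathrm{free}}\Hom^*(S_\omega,S_\xi)
=\End(S_\omega)\oplus\Hom^{d(\omega)+1}(S_\omega,S_{\omega^+}),
\end{equation}
where both summands are one-dimensional.

\subsection{The dualizing bimodule}
Put $\kW=\sHom_X(\kA,\omega_X)$, where $\omega_X$ is the dualizing sheaf, and $\tau=\kW\otimes^L_\kA-$. Grothendieck duality on $X$ gives
$$
\Hom(G,E)^*\cong\Hom^1(E,\tau G)
$$
for perfect $G$ and any $E\in D^b(\XX)$. An object $G$ is perfect exactly when $\Hom^*(G,E)$ is finite dimensional for all $E$. Hence a derived equivalence $\sF$ preserves perfect objects, and $\sF(\tau G)\cong\tau\sF(G)$ for perfect $G$.

Let $B=\prod_{\omega\ \mathrm{free}}\End_\kk(S_\omega)$, viewed as a quotient of $\kA$.

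\begin{proposition}\label{P:dual}
There is an exact sequence of $\kA$-bimodules
$$
0\lar\kW\lar\kL\lar B\lar0
$$
with the following properties.
\begin{itemize}
\item The bimodule $\kL$ is invertible, and $B\otimes_\kA\kL\cong B\cong\kL\otimes_\kA B$.
\item Put $u=\kL\otimes_\kA-$. There are $N>0$ and a line bundle $\mathcal M$ on $\tX$, of degree $-N\chi(Y)$ on each component $Y$, such that $u^N\nu_*V\cong\nu_*(\mathcal M\otimes V)$ for every $\kH$-module $V$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\kK=\sHom_X(\kJ,\omega_X)\supset\kW$. Let $t$ be a uniformizer at $x\in\tX$. The residue of the trace identifies the dual of $\kH_x$ with $\rad(\kH_x)\,dt/t$, and the dual of $\rad(\kH_x)$ with $\kH_x\,dt/t$. Moreover, $\rad(\kH_x)^{l(x)}=t\kH_x$. So $\kK$ is an invertible $\kH$-bimodule. For $N$ divisible by all $l(x)$ we get $\kK^{\otimes N}\cong\mathcal M\otimes\kH$, with $\mathcal M$ of the stated degrees.

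Near $D$, trivialize $\kK$ by $dt/t$. Then $\kW$ is the preimage in $\kH$ of the orthogonal complement $\bar A^\perp\subset\bar H$ for the trace form. This complement is zero at a free element, consists of the pairs $(a,-a)$ at a tied pair, and consists of the off-diagonal blocks at a reflexive element.

Let $\kL\subset\kK$ be the preimage of $\bar L=\bar A^\perp\oplus B$. Checking each factor, we find $\bar L^2=\bar A$ and $\bar L\bar H=\bar H=\bar H\bar L$. Therefore, near $D$,
$$
\kL\kH=\kH=\kH\kL,\qquad \kL\kJ=\kJ=\kJ\kL,\qquad \kL^2=\kA.
$$
So $\kL$ is invertible and $\kL\otimes_\kA\kH=\kK$, which gives the second property. Finally, the kernel $\mathcal I$ of $\kA\to B$ satisfies $\mathcal I\kL=\kW=\kL\mathcal I$. This completes the proof of the first.
\end{proof}

\noindent
For every perfect $G$ we obtain a distinguished triangle
\begin{equation}\label{E:triangle}
\tau G\lar uG\lar\beta(G)\lar\tau G[1],\qquad \beta(G)=B\otimes^L_\kA G.
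\end{equation}
Here $\beta(G)\cong\beta(uG)$ is a finite direct sum of shifts of sheaves $S_\omega$ with $\omega$ free. In particular, $\tau G$ is perfect. For free $\omega$, formula \eqref{E:ext} gives $\beta(S_\omega)\cong S_\omega\oplus S_{\omega^+}[d(\omega)+1]$, and $uS_\omega\cong S_\omega$ maps isomorphically to the first summand. Hence
\begin{equation}\label{E:tauS}
\tau S_\omega\cong S_{\omega^+}[d(\omega)].
\end{equation}
The sum of the numbers $d(\omega)$ along a cycle of $\varrho$ is positive, because it counts the special elements of that cycle.

\subsection{Three intrinsic subcategories}
Consider the thick subcategories
$$
\sB\subset\sT\subset\sN\subset D^b(\XX)
$$
defined as follows. The category $\sB$ is generated by the $S_\omega$ with $\omega$ free. The category $\sT$ consists of the complexes supported on $Z$. The category $\sN$ consists of the complexes vanishing at the generic points of $C$. A prime will mark the corresponding objects for a second curve $\XX'$.

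\begin{theorem}\label{T:intrinsic}
Every equivalence $D^b(\XX)\to D^b(\XX')$ maps $\sB$, $\sT$ and $\sN$ onto $\sB'$, $\sT'$ and $\sN'$, respectively.
\end{theorem}

\begin{proof}
\emph{The category $\sB$}. We show that it is generated by the perfect objects $E$ with $\tau^nE\cong E[d]$ for some $n,d>0$. Its generators have this property by \eqref{E:tauS}. Conversely, consider the finite set of degrees in which the cohomology of $E$ does not lie in $\sB$. By \eqref{E:triangle}, this set is the same for $E$ and $\tau E$. If it is invariant under translation by $d$, it is empty.

\smallskip\noindent
\emph{The category $\sN$}. Call $E$ \emph{slow} if, for every perfect $G$ and every $i$, the sequence $\dim\Hom^i(\tau^nG,E)$, $n\ge0$, is bounded. The slow objects form a thick subcategory preserved by equivalences. We show that it equals $\sN$.

For $0\le j<n$, formula \eqref{E:triangle} gives triangles
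$$
\tau^{j+1}u^{n-j-1}G\lar\tau^ju^{n-j}G\lar\tau^j\beta(G).
$$
Therefore $\dim\Hom^i(\tau^nG,E)$ and $\dim\Hom^i(G,u^{-n}E)$ differ by at most
$$
\sum_{j\ge0}\Bigl(\dim\Hom^i\bigl(\tau^j\beta(G),E\bigr)+\dim\Hom^{i+1}\bigl(\tau^j\beta(G),E\bigr)\Bigr).
$$
By \eqref{E:tauS}, the cohomology of $\tau^j\beta(G)$ moves to arbitrarily negative degrees as $j$ grows. So this sum is finite, and slowness can be tested on the sequence $\dim\Hom^i(G,u^{-n}E)$.

The category $\sN$ is generated by the simple sheaves and the sheaves $\nu_*V$ with $V$ supported on flat components. All of them are $u$-periodic, hence slow. The quotient $D^b(\XX)/\sN$ is the product of the derived categories of the function fields of the rigid components. So a thick subcategory strictly larger than $\sN$ contains $\nu_*V$ for a non-zero vector bundle $V$ on a rigid component. By Riemann--Roch, the Euler characteristic of $\Hom^*(\kA,u^{-Nn}\nu_*V)$ is a non-constant linear function of $n$. Only degrees $0$ and $1$ contribute, so $\nu_*V$ is not slow.

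\smallskip\noindent
\emph{The category $\sT$}. Decomposing by supports, we write $\sN$ as the orthogonal sum of categories $\sN_y$, $y\in U$, and categories $\sT_j$, one for each connected component $Z_j$ of $Z$.

Each $\sT_j$ is indecomposable. Indeed, in an orthogonal decomposition, all subquotients of an indecomposable sheaf lie in the same summand. Apply this to the finite length quotients of indecomposable projective modules over the completed stalks at $\nu(D)$, and to the rank one bundles on flat components. Since $Z_j$ is connected, all simple sheaves on it lie in one summand. Every non-zero object maps non-trivially to a shifted simple sheaf, so the other summand vanishes.

There is a cycle of $\varrho$ over each $Z_j$. Hence $\sT_j$ contains a non-perfect object or a non-zero object of $\sB$. The categories $\sN_y$ contain neither. So an equivalence and its inverse both preserve the sum of the $\sT_j$.
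\end{proof}

\section{Cutting and regluing derived equivalences}\label{S:cut}

\subsection{The completed curve}
For $p\in P$, let $\widehat O_p$ be the completed local ring of $C$ and $K_p$ its field of fractions. In the construction of $\XX$, replace $C$ by $\bigsqcup_{p\in P}\operatorname{Spec}\widehat O_p$. This gives a ringed space $\widehat\XX=(\widehat X,\widehat\kA)$. The map $\widehat X\to X$ is flat and is an isomorphism over $Z$. So $\sT$ is also the category of complexes on $\widehat\XX$ supported on $Z$.

\begin{lemma}\label{L:formal}
The following assertions hold.
\begin{enumerate}
\item There is a pull-back square
$$
\begin{CD}
D^b(\XX) @>>> D^b(\UU)\\
@VVV @VVV\\
D^b(\widehat\XX) @>>> \prod_{p\in P}D^b(K_p),
\end{CD}
$$
whose horizontal arrows are the quotients by $\sT$.
\item The functor $E\mapsto\Hom^*(-,E)|_{\sT}$ identifies $D^b(\widehat\XX)$ with the thick subcategory of the derived category of dg $\sT$-modules generated by the image of $D^b(\XX)$.
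\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a flat map which is an isomorphism over $Z$, formal gluing gives such a square for the unbounded derived categories of quasi-coherent sheaves; see \cite[Section 5]{Bh}. Pass to $\kA$-modules. Boundedness and coherence can be checked on the flat cover $\widehat X\sqcup U$.

(2) Let $t$ be a function on $\widehat X$ which vanishes on $Z$ and is a uniformizer of each $\widehat O_p$. Then $\widehat X$ is proper over $\kk[[t]]$, so every $\Hom^n(E,E')$ is a finitely generated $\kk[[t]]$-module. In the ind-completion of $D^b(\widehat\XX)$ there is a triangle
$$
\Gamma E\lar E\lar E[t^{-1}].
$$
Here $\Gamma E$ is a colimit of objects of $\sT$, and $E[t^{-1}]$ is right orthogonal to $\sT$. The $\sT$-module attached to $E$ is represented by $\Gamma E$, and $\Hom^*(\Gamma E,\Gamma E')=\Hom^*(\Gamma E,E')$.

For a finitely generated $\kk[[t]]$-module, the tower given by multiplication by $t$ has vanishing $\lim$ and $\lim^1$. Hence $\Hom^*(E[t^{-1}],E')=0$, and the functor is fully faithful. The image of $D^b(\XX)$ generates $D^b(\widehat\XX)$, because it contains $\sT$ and generates the quotient by $\sT$.
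\end{proof}

\subsection{Decomposition of an equivalence}
A \emph{rigid isomorphism} from $\XX$ to $\XX'$ is a pair $(\varphi,s)$. Here $\varphi\colon C\to C'$ is an isomorphism with $\varphi(P)=P'$ and $l'\circ\varphi=l$ on $U$, and $s\colon C\to\ZZ$ is locally constant.

Let $\Phi\colon D^b(\widehat\XX)\to D^b(\widehat\XX')$ be an equivalence with $\Phi(\sT)=\sT'$. The induced equivalence of the quotients is given by an invertible complex of bimodules over products of fields. So it is determined by a bijection $p\mapsto p'$, isomorphisms $K_p\cong K_{p'}$ and shifts $s_p$. These field isomorphisms preserve the valuation rings. Indeed, the units of $\kk[[t]]$ span this ring, and they are the non-zero elements of $\kk((t))$ having $n$-th roots for all $n$ invertible in $\kk$. We say that $\Phi$ has \emph{type} $(\varphi,s)$ if the bijection and the field isomorphisms are induced by $\varphi$, and $s_p=s(p)$.

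\begin{proposition}\label{P:cut}
The following assertions hold.
\begin{enumerate}
\item An equivalence $\sF\colon D^b(\XX)\to D^b(\XX')$ determines a rigid isomorphism $(\varphi,s)$. It induces an equivalence $\widehat\sF\colon D^b(\widehat\XX)\to D^b(\widehat\XX')$ of this type, and an equivalence $\sF_U\colon D^b(\UU)\to D^b(\UU')$ which is a Morita equivalence over $\varphi$ shifted by $s$.
\item Conversely, if $\Phi$ has type $(\varphi,s)$, then there is an equivalence $\sF$ with rigid isomorphism $(\varphi,s)$ and $\sF|_\sT\cong\Phi|_\sT$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{T:intrinsic} and Lemma \ref{L:formal}(2), the functor $\sF$ induces an equivalence of the whole squares of Lemma \ref{L:formal}(1). An indecomposable object of $D^b(\UU)$ is a shift of a finite length module or of a projective module. The two cases are distinguished by the dimension of the endomorphism ring. So $\sF_U$ maps indecomposable projectives to shifted projectives. The shift can be read off at the generic point, hence is a locally constant function $s$.

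It follows that $\sF_U[-s]$ maps a progenerator to a progenerator, so it is a Morita equivalence. It induces an isomorphism of centers and preserves the number of simple modules at each point. This defines $\varphi$. By commutativity of the squares, the field isomorphisms attached to $\widehat\sF$ extend this isomorphism of centers, and the shifts agree. Since the field isomorphisms preserve valuations, $\widehat\sF$ has type $(\varphi,s)$.

(2) Since $l'\circ\varphi=l$ on $U$, there is a Morita equivalence of $\UU$ and $\UU'$ over $\varphi$; see \cite[Section 4]{BD}. Its shift by $s$ and the functor $\Phi$ induce isomorphic functors on $\prod_pD^b(K_p)$. They glue by Lemma \ref{L:formal}(1).
\end{proof}

\begin{definition}
The \emph{capped curve} $\XX^\flat$ is obtained from $\XX$ by replacing $C$ with one projective line for each $p\in P$. This line carries the data of $p$ at the point $0$ and has $l=1$ elsewhere. Let $b_p$ denote the simple sheaf at its point $\infty$.
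\end{definition}

\noindent
The new lines are exactly the rigid components of $\XX^\flat$. A choice of uniformizers at the points of $P$ identifies the completions of $\XX^\flat$ and $\XX$.

\section{Equivalences of Fukaya categories of orbifold surfaces}\label{S:surfaces}

\subsection{Review of graded surfaces}
A \emph{graded surface} $\Sigma$ is a compact oriented surface with finitely many \emph{stops} on its boundary, finitely many interior orbifold points of order two, and a line field. Each component is required to have boundary. A \emph{graded diffeomorphism} preserves the orientation, the stops and the orbifold points, and comes with a homotopy between the line fields.

Let $\Sigma^+\to\Sigma$ be the double cover orienting the line field. It has no orbifold points, so it has a Fukaya category in the sense of \cite{HKK}. We define $\Fuk(\Sigma)$ as the idempotent completed skew group category $\Fuk(\Sigma^+)*\ZZ/2$; compare \cite{AP,BSW}. Without orbifold points this is the usual Fukaya category.

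We regard each component of $\partial\Sigma\setminus\{\text{stops}\}$ as an ideal \emph{vertex}, called a \emph{cusp} if the component is a circle. Each stop gives a \emph{boundary arc}. We only consider surfaces admitting a \emph{triangulation}. This means that they are built from ideal triangles, each side of which is glued to another side, or folded in half, or left as a boundary arc.

For a connected surface, let $\widetilde\Sigma$ be the orbifold universal cover and $\pi$ its deck group. An \emph{arc} is the $\pi$-orbit of a geodesic joining two vertices of $\widetilde\Sigma$. It is \emph{symmetric} if the stabilizer of that geodesic is $\ZZ/2$; otherwise the stabilizer is trivial. Triangulations are the maximal sets of arcs whose lifts do not cross.

We use the following facts.
\begin{enumerate}
\item[(F1)] A graded arc $\gamma$ defines an object of $\Fuk(\Sigma)$. A graded diffeomorphism $f$ induces an equivalence $f_*$ with $f_*(\gamma)\cong f(\gamma)$.
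\item[(F2)] Gluing two graded boundary arcs replaces $\Fuk(\Sigma)$ by its push-out along the codiagonal $D^b(\kk)\times D^b(\kk)\to D^b(\kk)$. Folding a boundary arc replaces it by the push-out along the induction functor $D^b(\kk)\to D^b(\kk[\ZZ/2])$.
\item[(F3)] For graded arcs there is a decomposition, compatible with composition,
$$
\Hom^*(\gamma,\delta)=\bigoplus_{g\in\pi}\Hom^*(\tilde\gamma,g\tilde\delta).
$$
A summand is one-dimensional if the two lifts coincide, or cross, or share a vertex at which the first precedes the second. Otherwise it vanishes. Morphisms of the third kind are called \emph{angles}. Two angles at the same vertex compose to an angle. Higher products among the arcs of a triangulation come from closed polygons in $\widetilde\Sigma$.
\item[(F4)] Every object is a summand of a finite direct sum of arcs and closed curves with local systems. For a closed curve $E$, the functors $\Hom^*(E,-)$ and $\Hom^*(-,E)$ have finite dimensional values, and $\Hom^*(b,E)=0$ for every boundary arc $b$.
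\end{enumerate}
For $\Sigma^+$, these are the standard properties of the categories of \cite[Sections 3 and 4]{HKK}; see also \cite{DK,OPS}. In particular, (F2) is the cosheaf property, and the first part of (F4) is \cite[Theorem 4.3]{HKK}. The summands in (F3) are computed in a finite polygon, that is, in the derived category of a quiver of type $A$. The facts pass to $\Sigma$ because forming the skew group category commutes with push-outs, and because every object is a summand of the direct image of its inverse image.

We call $\Sigma$ \emph{positive} if, for all objects $E,E'$, the spaces $\Hom^n(E,E')$ are finite dimensional and vanish for $n\ll0$. Then the full turn around each cusp has positive degree, and $\Fuk(\Sigma)$ is a Krull--Schmidt category. An arc of $\Sigma^+$ has a local endomorphism ring, since its components with $g\ne1$ are nilpotent and span an ideal. It follows that a non-symmetric arc of $\Sigma$ is indecomposable, and that a symmetric arc is the sum $\gamma_+\oplus\gamma_-$ of two non-isomorphic indecomposable \emph{halves}.

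\subsection{Equivalences preserving the boundary}

\begin{theorem}\label{T:geom}
Let $\Sigma,\Sigma'$ be positive graded surfaces and $\Delta$ a triangulation of $\Sigma$ by graded arcs. Let $\sF\colon\Fuk(\Sigma)\to\Fuk(\Sigma')$ be an equivalence which induces a bijection of boundary arcs up to shift. Then there is a graded diffeomorphism $f\colon\Sigma\to\Sigma'$ with $\sF(\gamma)\cong f(\gamma)$ for all $\gamma\in\Delta$.
\end{theorem}

\begin{proof}
Call a morphism $\psi$ a \emph{ghost} if $\Hom^*(b,\psi)=0$ for all boundary arcs $b$, and if for every object $E$ we have $\Hom^n(E,\psi)=0$ for $n\gg0$. Ghosts form an ideal which is preserved by $\sF$.

\smallskip\noindent
\emph{Step 1. The ghosts between arcs are spanned by the crossings.}
Let $\psi\colon\tilde\gamma\to\tilde\delta$ be a crossing. A lifted boundary arc $\tilde b$ comes first at one of its vertices and last at the other. So it maps non-trivially only to the lifts ending at the former vertex. As $\tilde\gamma$ and $\tilde\delta$ have no common vertex, $\Hom^*(b,\psi)=0$.

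By (F4), it remains to test $\psi$ on an arc $\epsilon$. Only finitely many summands in (F3) are not angles at cusps. So a non-zero composition $\tilde\epsilon\to\tilde\gamma\to\tilde\delta$ of large degree forces $\tilde\epsilon$ to join a vertex of $\tilde\gamma$ to a vertex of $\tilde\delta$. Only finitely many lifts do so, and the degree is therefore bounded. Hence $\psi$ is a ghost.

Conversely, suppose that a morphism has a non-zero component $\tilde\gamma\to g\tilde\delta$ whose source and target share a vertex. If this vertex is not a cusp, precompose with the morphism from the first boundary arc at that vertex. If it is a cusp, precompose with any number of full turns. The chosen component stays non-zero, and the $\pi$-grading prevents cancellation. So the morphism is not a ghost.

\smallskip\noindent
\emph{Step 2. The functor $\sF$ preserves halves and non-symmetric arcs.}
By (F4) and Step 1, these two classes together comprise the indecomposable objects whose identity is not a ghost. For such an object $E$, consider the number
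$$
\sum_b\dim\Hom^*(b,E)+\dim\Hom^n(E,E).
$$
Here $b$ runs over the boundary arcs, and $n$ is large and divisible by the degrees of all full turns on both surfaces. A half has one end, and the number equals $1$. A non-symmetric arc has two ends, and the number is at least $2$.

\smallskip\noindent
\emph{Step 3. A symmetric arc $\gamma$ without self-crossings is mapped to a symmetric arc.}
By (F3), the algebra $\End^*(\gamma_+\oplus\gamma_-)$ is
\begin{equation}\label{E:pair}
\kk\times\kk\qquad\text{or}\qquad
\begin{pmatrix}\kk[z]&z\kk[z]\\ z\kk[z]&\kk[z]\end{pmatrix}.
\end{equation}
The second case occurs when $\gamma$ ends at a cusp, and $z$ is then the full turn. This algebra contains no non-zero ghosts.

Let $\sF(\gamma_+)$ and $\sF(\gamma_-)$ be halves of arcs $\delta$ and $\delta'$. These arcs end at the same vertex. Indeed, in the first case they receive morphisms from the same boundary arc, and in the second case there are morphisms of arbitrarily large degree between them.

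Suppose that $\delta\ne\delta'$ as ungraded arcs. Modulo ghosts, the endomorphism algebra of the sum of the two halves is then the path algebra of $\bullet\to\bullet$ in the first case. In the second case the lifts of $\delta$ and $\delta'$ alternate around the cusp, and we get the path algebra of an oriented $2$-cycle. Neither is isomorphic to \eqref{E:pair}: the first algebra there is disconnected, and the quiver of the second has loops.

So $\sF(\gamma_\pm)$ are the two halves of one arc, possibly with different shifts. In the first case the shifts agree, because the morphisms from the boundary arc to $\gamma_+$ and $\gamma_-$ have equal degrees. In the second case they agree, because $\Hom^*(\gamma_+,\gamma_-)$ and $\Hom^*(\gamma_-,\gamma_+)$ start in the same degree.

\smallskip\noindent
\emph{Step 4. The set $\sF(\Delta)$ is a triangulation.}
By Steps 2 and 3 it consists of arcs. By Step 1 there are no non-zero ghosts among them, and hence no crossings. Extend $\sF(\Delta)$ to a triangulation and apply the same argument to $\sF^{-1}$. Since $\Delta$ is maximal, no arcs were added.

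\smallskip\noindent
\emph{Step 5. The two triangulations are isomorphic.}
Let $\Lambda=\End^*\bigl(\bigoplus_{\gamma\in\Delta}\gamma\bigr)$, and let $R$ be its graded radical, which is spanned by the angles. Then $R/R^2$ is a direct sum of $\Lambda/R$-bimodules, one for each corner of a triangle.

We claim that $\Lambda$, with the idempotents given by the arcs, determines these summands. This is clear unless two corners $a,a'$ lead from the same arc $\gamma$ to the same arc $\delta$. In that case both arcs are non-symmetric and are glued on both sides. The two corners $c,c'$ starting at $\delta$ can be named so that $ca=0=c'a'$, while $c'a$ and $ca'$ generate independent summands of $R^2/R^3$. So the multiples of $a$ and of $a'$ are the only elements of $\kk a+\kk a'$ annihilated modulo $R^3$ by a non-zero element of $R/R^2$ starting at $\delta$. This proves the claim.

A corner ending at a non-symmetric arc is followed, in its triangle, by the unique corner starting at that arc whose product with it vanishes. At a symmetric arc only one corner starts. So $\sF$ gives a bijection of corners which preserves their sources, targets and degrees, and their cyclic order in triangles.

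This bijection defines an orientation preserving diffeomorphism $f$ matching the triangulations. The line field, together with the gradings of the arcs, is determined up to homotopy by the degrees of the corners; see \cite[Section 2]{LP2}. Hence $f$ has a grading with the required property.
\end{proof}

\section{The model of a non-commutative nodal curve}\label{S:model}

\subsection{Construction of the surface}
For each $x\in D$, take an oriented annulus $N_x$ foliated by circles. On its outer circle choose disjoint segments $I_\omega$, $\omega\in\Pi_x$, so that an angle leads from $I_\omega$ to the next segment $I_{\sigma\omega}$. Treat these segments as follows.
\begin{itemize}
\item If $\omega$ is tied to $\omega'$, glue $I_\omega$ to $I_{\omega'}$, reversing the orientation.
\item If $\omega$ is reflexive, fold $I_\omega$ in half. This creates an orbifold point.
\item If $\omega$ is free, put a stop on $I_\omega$, making it a boundary arc.
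\end{itemize}
Treat the inner circles as follows.
\begin{itemize}
\item If $x,y$ are the two points of $D$ on a component of type I, glue the inner circles of $N_x$ and $N_y$.
\item If $x$ lies on a component of type II, fold the inner circle of $N_x$ by a reflection. This creates two orbifold points.
\item If $p\in P$, put one stop on the inner circle of $N_p$. Denote the resulting boundary arc by $b_p$.
\end{itemize}
We obtain a graded surface $\Sigma=\Sigma(\XX)$, whose line field is tangent to the circles. The arcs $I_\omega$ and $b_p$ are tangent to the line field, so they have canonical gradings.

\begin{definition}\label{D:model}
The \emph{model} of $\XX$ is the triple $\bigl(\UU,\Sigma,(b_p)_{p\in P}\bigr)$. An \emph{isomorphism of models} consists of a rigid isomorphism $(\varphi,s)$ and a graded diffeomorphism $f\colon\Sigma\to\Sigma'$ such that
$$
f(b_p)=b_{\varphi(p)}[s(p)]\qquad\text{for all }p\in P.
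$$
\end{definition}

\subsection{Mirror symmetry for the capped curve}

\begin{proposition}\label{P:pushout}
For every non-commutative nodal curve, the restriction functors form a push-out square
$$
\begin{CD}
D^b(\bar H) @>>> D^b\bigl(\Coh(\kH)\bigr)\\
@VVV @VV{\nu_*}V\\
D^b(\bar A) @>>> D^b(\XX).
\end{CD}
$$
\end{proposition}

\begin{proof}
It suffices to show that the ind-completions, with the right adjoint functors, form a pull-back square. By \cite[Proposition 2.3]{Kr}, the ind-completions are the categories of complexes of injective objects. The right adjoints send an injective $\kA$-module $I$ to $I_R=\sHom_\kA(R,I)$, where $R=\kH,\bar A,\bar H$.

The exact sequence $0\to\kA\to\kH\oplus\bar A\to\bar H\to0$ gives an exact sequence
$$
0\lar I_{\bar H}\lar I_\kH\oplus I_{\bar A}\lar I\lar0.
$$
Applying $\Hom_\kA(-,I')$, with $I'$ injective, we get
$$
\Hom_\kA(I,I')=\Hom_\kH(I_\kH,I'_\kH)\times_{\Hom_{\bar H}(I_{\bar H},I'_{\bar H})}\Hom_{\bar A}(I_{\bar A},I'_{\bar A}).
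$$
The first factor surjects onto the base, since $I'_\kH$ is injective. For complexes, this fibre product is therefore also a homotopy fibre product. This proves full faithfulness.

An object of the pull-back is a triple $(V,W,\theta)$. Here $V$ is a complex of injective $\kH$-modules, $W$ is a complex of $\bar A$-modules, and $\theta$ is a quasi-isomorphism between $\sHom_\kH(\bar H,V)$ and $\Hom_{\bar A}(\bar H,W)$. We may assume that $W$ has zero differential and that $V$ is homotopically minimal \cite[Appendix B]{Kr}. Then the differential of $V$ vanishes on socles, so $\theta$ is an isomorphism of graded modules.

Write $V^n=V^n_0\oplus V^n_1$, where $V^n_1$ is the injective envelope of $\sHom_\kH(\bar H,V^n)$. The module $V^n_0$ is a direct image from the open set where $\kA=\kH$. Let $I^n$ be the direct sum of $V^n_0$ and the $\kA$-injective envelope of $W^n$. Comparing socles, we see that $I^n$ is mapped to $(V^n,W^n,\theta)$. By the formula above, the differential lifts uniquely to the modules $I^n$. This proves essential surjectivity.
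\end{proof}

\begin{theorem}\label{T:mirror}
There is an equivalence $D^b(\XX^\flat)\simeq\Fuk(\Sigma)$ which sends $S_\omega$ to $I_\omega$ and the sheaf $b_p$ to the arc $b_p$. Moreover, $\Sigma$ has a triangulation $\Delta$ consisting of these arcs and of vector bundles on the components of the hereditary cover of $\XX^\flat$. On each component, these bundles form a tilting bundle with hereditary endomorphism algebra.
\end{theorem}

\begin{proof}
Perform only the operations on the inner circles. The resulting surface has one component for each component of the hereditary cover of $\XX^\flat$.

A line of type I is a weighted projective line $\PP^1(m,n)$. So is the line at $p\in P$, with $n=1$ at $\infty$. Its surface is the annulus with $m$ and $n$ stops on the two circles. The standard tilting bundle \cite{GL} has as endomorphism algebra the path algebra of the quiver with two parallel paths of lengths $m$ and $n$. The same quiver arises from a triangulation of the annulus by $m+n$ arcs joining its circles. This gives an equivalence of the two categories. The cones of the arrows are the simple sheaves at the two points on one side, and the boundary arcs on the other. After a common shift, the boundary arcs have their canonical gradings.

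A line of type II is the quotient of $\PP^1(n,n)$ by $z\mapsto z^{-1}$. Its surface is the quotient of the annulus by an involution exchanging the circles. The triangulation can be chosen invariant, and both involutions act on the quiver by exchanging the two paths. Passing to skew group categories gives the equivalence in this case.

It remains to treat the segments. By Proposition \ref{P:pushout}, the category $D^b(\XX^\flat)$ is obtained by one push-out along the codiagonal for each tied pair, and one push-out along $D^b(\kk)\to D^b(\kk\times\kk)$ for each reflexive element. By (F2), the same push-outs produce $\Fuk(\Sigma)$. The triangulations of the pieces glue to $\Delta$.
\end{proof}

\noindent
We fix this equivalence. It shows in particular that $\Sigma$ is positive.

\begin{lemma}\label{L:stops}
Every equivalence $D^b(\XX^\flat)\to D^b(\XX'^\flat)$ induces, up to shift, a bijection between the boundary arcs attached to free elements.
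\end{lemma}

\begin{proof}
By Theorem \ref{T:intrinsic}, it preserves the category $\sB$ generated by these arcs. The morphisms between them form a union of oriented cycles in which all products vanish. There are no higher products either, since no component of $\widetilde\Sigma$ is a finite polygon. So a minimal twisted complex on these arcs is a graded nilpotent representation of a union of cyclic quivers, and it splits into strings.

Thus an indecomposable $E\in\sB$ is a string of $m$ consecutive boundary arcs, that is, an arc running along the boundary past $m$ stops. By \eqref{E:tauS}, the functor $\tau$ moves it by one stop. Sum the numbers $\dim\Hom^*(E',E)$ over the members $E'$ of the $\tau$-orbit of $E$, taken up to shift. By (F3), the sum counts $2m-2$ crossings, one angle and the identity. So $m$ is preserved by the equivalence, and the boundary arcs are the strings with $m=1$.
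\end{proof}

\section{Classification of derived equivalences}

\subsection{Geometric equivalences and Morita autoequivalences}
Let $(\varphi,s,f)$ be an isomorphism of models. By Theorem \ref{T:mirror}, we have an equivalence
$$
f_*\colon D^b(\XX^\flat)\lar D^b(\XX'^\flat),\qquad f_*(b_p)\cong b_{\varphi(p)}[s(p)].
$$
By Proposition \ref{P:cut}(1), it induces an equivalence of the completions, with bijection $\varphi|_P$ and shifts $s(p)$. Choose any uniformizers at the points of $P'$. We can then choose uniformizers at the points of $P$ so that this equivalence, viewed as a functor $D^b(\widehat\XX)\to D^b(\widehat\XX')$, has type $(\varphi,s)$. Proposition \ref{P:cut}(2) now yields an equivalence $D^b(\XX)\to D^b(\XX')$.

\begin{definition}
The equivalences obtained in this way are called \emph{geometric}. An autoequivalence of $D^b(\XX)$ is a \emph{Morita autoequivalence} if it preserves $\Coh(\XX)$.
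\end{definition}

\begin{lemma}\label{L:Morita}
Each of the following is a Morita autoequivalence.
\begin{enumerate}
\item An autoequivalence $\sM$ of $D^b(\XX)$ such that $\sM$ and $\sM^{-1}$ map simple sheaves to sheaves.
\item An autoequivalence $\sM$ of $D^b(\XX^\flat)$ with $\sM(\gamma)\cong\gamma$ for all $\gamma\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A complex $E$ lies in $D^{\le0}$ if and only if $\Hom^n(E,S)=0$ for all simple sheaves $S$ and all $n<0$. So both $\sM$ and $\sM^{-1}$ preserve $D^{\le0}$, and $\sM$ preserves the standard t-structure.

(2) We check the condition in (1). A simple sheaf at a point of $\nu(D)$ is a summand of some $S_\omega$, so its image is a sheaf. Any other simple sheaf $S$ has a two-term resolution by summands of the tilting bundle on its component. Hence $\sM(S)$ is the cone of a morphism between torsion free sheaves.

Moreover, $S$ is orthogonal to all $S_\omega$, and so is $\sM(S)$. The support of $\sM(S)$ therefore avoids $\nu(D)$. Since $\nu(D)$ meets every component, this support is finite. So the morphism is injective and $\sM(S)$ is a sheaf. The same argument applies to $\sM^{-1}$.
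\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{T:main}
Let $\XX$ and $\XX'$ be non-commutative nodal projective curves without hereditary connected components.
\begin{itemize}
\item They are derived equivalent if and only if their models are isomorphic.
\item Every equivalence $\sF\colon D^b(\XX)\to D^b(\XX')$ is isomorphic to $\sG\circ\sM$, where $\sG$ is geometric and $\sM$ is a Morita autoequivalence.
\end{itemize}
\end{theorem}

\begin{proof}
We have seen that an isomorphism of models yields an equivalence. So it suffices to prove the second statement.

Let $(\varphi,s)$ and $\widehat\sF$ be given by Proposition \ref{P:cut}(1). Choose uniformizers at $P$ and $P'$ which correspond under $\varphi$, and use them to identify the completions with those of the capped curves. Then the type of $\widehat\sF$ is the rigid isomorphism of the capped curves which maps the line at $p$ identically to the line at $\varphi(p)$, with shift $s(p)$. By Proposition \ref{P:cut}(2), there is an equivalence
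$$
\sF^\flat\colon D^b(\XX^\flat)\lar D^b(\XX'^\flat),\qquad
\sF^\flat|_\sT\cong\sF|_\sT,\qquad \sF^\flat(b_p)\cong b_{\varphi(p)}[s(p)].
$$
Together with Lemma \ref{L:stops}, this shows that $\sF^\flat$ induces a bijection of all boundary arcs up to shift. Theorem \ref{T:geom} provides a graded diffeomorphism $f$ with $f(\gamma)\cong\sF^\flat(\gamma)$ for all $\gamma\in\Delta$. Since the arcs $b_p$ belong to $\Delta$, the triple $(\varphi,s,f)$ is an isomorphism of models.

Let $\sG$ be the corresponding geometric equivalence, formed with the same uniformizers at $P'$. Put $\sM=\sG^{-1}\circ\sF$. By Lemma \ref{L:Morita}(2), the functor $f_*^{-1}\circ\sF^\flat$ is a Morita autoequivalence. On $\sT$, the functor $\sM$ differs from it only by the automorphism of $\widehat\XX$ which changes the uniformizers at $P$. Hence $\sM^{\pm1}$ map the simple sheaves supported on $Z$ to sheaves.

Let $S$ be a simple sheaf supported on $U$. It is orthogonal to $\sT$, so $\sM^{\pm1}(S)$ are also supported on $U$. As $\sF$ and $\sG$ have the same shift function, $\sM_U$ is a Morita equivalence. So $\sM^{\pm1}(S)$ are sheaves, and Lemma \ref{L:Morita}(1) completes the proof.
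\end{proof}

\section{Applications and examples}

\subsection{Fourier--Mukai partners and finite dimensional algebras}

\begin{corollary}
Up to Morita equivalence, only finitely many curves $\XX'$ as in Theorem \ref{T:main} are derived equivalent to a given $\XX$.
\end{corollary}

\begin{proof}
Before the segments are treated, the surface has orbifold Euler characteristic zero. Each tied pair lowers it by $1$, and each reflexive element by $1/2$. So $\Sigma$ determines the number of special elements. The number of free elements is the number of stops minus $|P|$. Hence the model determines $|\Omega|$, which bounds the number of flat components. It also determines $(C,P,l|_U)$. Flat components have no moduli, so finitely many data $(\tX,l,\approx)$ remain.
\end{proof}

\noindent
Suppose that all components of $\tX$ are rational. Burban and Drozd \cite[Section 5]{BD} construct a finite dimensional algebra $\Lambda(\XX)$ which is derived equivalent to the Auslander curve of $\XX$. The Auslander curve is again nodal, so Theorem \ref{T:main} applies to it.

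\begin{corollary}
Two algebras $\Lambda(\XX)$ and $\Lambda(\XX')$, derived tame or not, are derived equivalent if and only if the models of the corresponding Auslander curves are isomorphic. \qed
\end{corollary}

\subsection{Commutative nodal curves}
Let $X$ be a connected singular commutative nodal projective curve. If it is a cycle of projective lines, then $\Sigma$ is a torus with holes, a case covered by \cite{LP1,O2}. Assume that it is not. Then a connected component of $Z$ is a single node or a chain of projective lines. If it contains $n$ nodes of $X$, its surface is an annulus with $n$ holes, and the line field extends over the holes.

\begin{corollary}
The group of dg autoequivalences of $D^b(X)$ is generated by the shift, the automorphisms of $X$, the twists by line bundles, and the geometric equivalences with $\varphi=\mathrm{id}$ and $s=0$. The latter come from diffeomorphisms of the annuli with holes.
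\end{corollary}

\begin{proof}
Let $(\varphi,s,f)$ be attached to an autoequivalence. The existence of $f$ shows that $\varphi$ preserves the pairs of points of $P$ joined by a component of $Z$, as well as the numbers $n$. So $\varphi$ extends to an automorphism of $X$, and we may assume that $\varphi=\mathrm{id}$.

Once the holes are filled, $f$ acts on each annulus as a power of the Dehn twist composed with a shift. So $s$ takes equal values at the two ends. Since $X$ is connected, $s$ is constant, and we may assume that $s=0$. By Gabriel's theorem \cite{Br}, the Morita autoequivalences are generated by automorphisms and line bundles.
\end{proof}

\subsection{A stacky node}

\begin{example}\label{Ex:five}
Let $C$, $p$, $q$ be as in the Introduction, with all components of genus at least two. The curve $\XX_c$ is given by
$$
\Pi_p=\Pi_q=\ZZ/5,\qquad \sigma(j)=j+1,\qquad (q,j)\approx(p,cj).
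$$
All components are rigid, and $\Sigma_c$ consists of two annuli glued along five segments. For $c=1,2$, it has genus two and three boundary components, with winding numbers $0,0,-10$. Its line field is orientable.

In genus at least two, an orientable line field is determined up to diffeomorphisms fixing the boundary by its boundary winding numbers, unless all of them are congruent to $2$ modulo $4$. In the latter case there is one more invariant, the Arf invariant; see \cite[Theorem 1.2.4]{LP2}. So there is a graded diffeomorphism $\Sigma_1\to\Sigma_2$ which preserves $b_p$ and $b_q$ up to shifts. If $p$ and $q$ lie on different components, these shifts define a locally constant function $s$. Hence $\XX_1$ and $\XX_2$ are derived equivalent.

Now let $C$ be connected. An isomorphism of models has $s(p)=s(q)$. It therefore induces a graded diffeomorphism of the surfaces obtained by gluing the two inner circles together. These surfaces have genus three and one boundary component, of winding number $-10$, so their Arf invariants are defined. We compute them.

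Each surface is a cylinder whose ends are glued along five segments by the permutation $j\mapsto-cj$ of $\{0,\dots,4\}$. Let $\delta$ be the core of the cylinder, and let $\gamma_j$ be the closed curve crossing the cylinder from the $j$-th segment to its partner. These curves form a basis of the homology modulo $2$. They are simple and have winding number zero, so the quadratic form of the line field equals $1$ on each of them. Every $\gamma_j$ meets $\delta$ once, and $\gamma_i$ meets $\gamma_j$ exactly when $(i,j)$ is an inversion of the permutation.

The plane spanned by $\gamma_0$ and $\delta$ contributes $1$ to the Arf invariant. Its orthogonal complement has the basis $\gamma_j+\gamma_0$, $1\le j\le4$. In this basis the form is $\sum x_ix_j$, summed over the inversions. Explicitly, it is
$$
\sum_{1\le i<j\le4}x_ix_j\quad\text{for }c=1,\qquad
x_1x_2+x_1x_4+x_3x_4\quad\text{for }c=2.
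$$
The first form takes the value $1$ on ten of the sixteen vectors, so its Arf invariant is $1$. The second is hyperbolic. By Theorem \ref{T:main}, the curves $\XX_1$ and $\XX_2$ are not derived equivalent.
\end{example}

\end{document}
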